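\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\title{The maximum spectral radius of nonregular graphs\\ of arbitrary maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho(n,d)$ be the largest spectral radius of a connected nonregular graph with $n$ vertices and maximum degree $d$. For fixed $d$, this quantity is known up to an error $O_d(n^{-4})$ when $d$ is odd (Fan, Kang and Chen) and $O_d(n^{-5/2})$ when $d$ is even (Cha and Shan). We determine $d-\rho(n,d)$ up to a factor $1+O(d^2/n^3)$, with an absolute constant, in the whole range $3\le d\le n-2$. For every fixed $d\ge3$, this gives the expansion of $\rho(n,d)$ with error $O_d(n^{-5})$.

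We also prove that, for every odd $d\ge5$ and every $n\ge2d+3$, each extremal graph consists of a chain of copies of $K_{d+1}-e$, one end graph of order at most $2d+1$, and a leaf if $n$ is even. When $n\equiv1,2\pmod{d+1}$, this identifies the unique extremal graph and the exact value of $\rho(n,d)$. The coefficient of $n^{-5}$ differs between these two residue classes.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs are finite and simple unless parallel edges are mentioned. We write $\lambda_1(G)$ for the largest adjacency eigenvalue of $G$, and $K_m-e$ for a complete graph with one edge removed. Let $\rho(n,d)$ be the maximum of $\lambda_1(G)$ over the connected nonregular graphs with $n$ vertices and maximum degree $d$, and call the maximizers \emph{extremal}. By the Perron--Frobenius theorem, $\rho(n,d)<d$. We study the size of $d-\rho(n,d)$ and the structure of the extremal graphs. For $n=d+1$ the extremal graph is $K_n-e$, so we assume throughout that $3\le d\le n-2$.

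Put
\[
 m:=d+1,\qquad
 c:=\begin{cases}1,&d\text{ odd},\\2,&d\text{ even},\end{cases}
 \qquad K:=c(d-c).
\]
Let $\eps=1$ if $d$ is odd and $n$ is even, and $\eps=0$ otherwise. Define integers $k\ge1$ and $t$ by
\begin{equation}\label{eq:kt}
 n-\eps=km+t,\qquad 0\le t<m.
\end{equation}
If $d$ is odd, then so is $t$. Constants implied by an $O$ without a subscript are absolute.

\subsection{Background}
Early lower bounds on $d-\rho(n,d)$ are due to Stevanovi\'c~\cite{Stev} and Cioab\u{a}~\cite{Cioaba}, among others. Liu, Shen and Wang~\cite{LSW} showed that its order of magnitude is $d/n^2$. L.~Liu~\cite{Liu} found the extremal graphs for $d=3,4$ and conjectured that $n^2(d-\rho(n,d))\to K\pi^2/4$ for every fixed $d$. For odd $d$, this was proved by Huang and Yang~\cite{HYodd} and, in the following stronger form, by Fan, Kang and Chen.

\begin{theorem}[Fan, Kang and Chen~\cite{FKC}]\label{thm:FKC}
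For fixed odd $d\ge3$,
\[
 d-\rho(n,d)=\frac{K\pi^2}{4\bigl(n+(d-1)/2\bigr)^2}+O_d(n^{-4}).
\]
If $n$ is large enough in terms of $d$, every extremal graph has degree sequence $(d,\ldots,d,d-1)$ when $n$ is odd and $(d,\ldots,d,1)$ when $n$ is even.
\end{theorem}

The even case of Liu's asymptotic conjecture was settled by Cha and Shan, using work of Abdi and Ghorbani~\cite{AG1,AG2} on algebraic connectivity.

\begin{theorem}[Cha and Shan~\cite{CS}]\label{thm:CS}
For fixed $d\ge3$, one has $d-\rho(n,d)=K\pi^2/(4n^2)+O_d(n^{-5/2})$.
\end{theorem}

At the other end of the range, Huang, Liu and Yang~\cite{HLY} described the extremal graphs for $d=n-2$ and, when $n\ge59$, for $d=n-3$. Huang and Yang~\cite{HYdense} found the degree sequences when $n-d$ is fixed and $n$ is large. For the related problem of minimizing algebraic connectivity, chain structures for fixed degree and large order were established in~\cite{AG1,AG2,Zhu}.

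\subsection{Main results}
Our first result is an asymptotic formula in which $d$ may depend on $n$ in any way.

\begin{theorem}\label{thm:main}
Let $3\le d\le n-2$, and put $\rho=\rho(n,d)$ and $\zeta=(n-1)/m-k$. Let $\vartheta$ be the unique solution in $(0,\pi/(2k))$ of
\begin{equation}\label{eq:vartheta}
 (1+2\zeta)\tan(k\vartheta)\tan(\vartheta/2)=1.
\end{equation}
Then
\[
 (d-\rho)(\rho+1)^2=4K\sin^2\frac{\vartheta}{2}\,
 \left(1+O\!\left(\frac{d^2}{n^3}\right)\right).
\]
\end{theorem}

The relative error is always $O(1/n)$. For example, if $n/d$ tends to a noninteger $a>1$, then $n(d-\rho)/c$ tends to $4a\sin^2(\vartheta/2)$, where $\vartheta$ is computed with $k=\lfloor a\rfloor$ and $\zeta=a-k$. This limit equals $1$ for $1<a<2$ and jumps to $3-\sqrt5$ as $a$ passes $2$. For $d=o(n)$, the following form is more convenient. It sharpens the estimates in both Theorems~\ref{thm:FKC} and~\ref{thm:CS}.

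\begin{corollary}\label{cor:expansion}
Let $3\le d\le n-2$ and $\ell=n+(d-1)/2$. Then
\[
 d-\rho(n,d)=\frac{K\pi^2}{4\ell^2}
 -\left(\frac{m^2}{12}-\frac{2K}{m}\right)\frac{K\pi^4}{16\ell^4}
 +O\!\left(\frac{d^4}{n^5}\right).
\]
\end{corollary}

Our second result replaces the degree sequence in Theorem~\ref{thm:FKC} by the structure of the graph, and the unspecified lower bound on $n$ by $2d+3$.

\begin{theorem}\label{thm:structure}
Let $d\ge5$ be odd and $n\ge2d+3$. Every extremal graph is obtained as follows. Take disjoint graphs $B_1,\ldots,B_k$, where $B_l=K_m-u_lv_l$ for $l<k$, and $B_k$ has $m+t\le2d+1$ vertices, all of degree $d$ except for one vertex $u_k$ of degree $d-1$. Add the edges $v_lu_{l+1}$ for $l<k$. If $n$ is even, attach a leaf to $u_1$.
\end{theorem}

\begin{corollary}\label{cor:exact}
Let $d\ge5$ be odd, $n\ge2d+3$, and $n\equiv1$ or $2\pmod m$. Then the extremal graph is unique: $B_k$ is the complement of the disjoint union of a three-vertex path and $(d-1)/2$ edges. If $\rho=\rho(n,d)$ and $\theta\in(0,\pi)$ is defined by $(d-\rho)(\rho+1)^2=4K\sin^2(\theta/2)$, then
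\begin{equation}\label{eq:exact}
 k\theta+\arctan\!\left(\frac{\rho+3}{\rho+1}\tan\frac\theta2\right)
 =\frac\pi2+(1-\eps)\arctan\frac{\sin\theta}{\rho+\cos\theta}.
\end{equation}
For fixed $d$, the coefficients of $\ell^{-5}$ in $\rho(n,d)$ along these two residue classes are different.
\end{corollary}

Thus no further term can be added to Corollary~\ref{cor:expansion} without distinguishing residue classes. We do not identify the best end graph $B_k$ when $t\ge3$, and we do not describe the extremal graphs for even $d$.

From~\cite{FKC} we take the auxiliary vertex, the ordered cuts, the spacing inequality~\eqref{eq:spacing}, and the idea of comparing the vertices next to a small cut with a clique. Our comparison graphs are variants of those of Liu~\cite{Liu}. In place of energy estimates, we apply a maximum principle to the tail sums of the ordered Perron vector, in the spirit of Talenti's rearrangement method~\cite{Talenti}. This is done in Section~\ref{sec:tails}. Section~\ref{sec:phase} encodes the tail sums by a phase, a discrete Pr\"ufer angle, and bounds $d-\rho(n,d)$ from above. Section~\ref{sec:pieces} estimates the change of phase between smallest cuts, and Section~\ref{sec:proofs} proves the main results.

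\section{Tail sums of the Perron vector}\label{sec:tails}
Let $G$ be an extremal graph, and put
\[
 \lambda:=\rho(n,d),\qquad \mu:=d-\lambda,\qquad
 \sigma:=\lambda+1=m-\mu,\qquad \nu:=\mu\sigma^2/K.
\]

\subsection{A comparison graph}\label{subsec:graph}
We build a graph $G_n$ from blocks $B_1,\ldots,B_k$, each divided into layers. For $l<k$, the block $B_l$ has three layers, which are cliques of orders $1$, $d-c$ and $c$. Its second layer is completely joined to the other two.

If $t\ge1$, let $B_k$ have order $m+t$, with one vertex $v$ of degree $d-c$ and all others of degree $d$. For odd $d$, add a matching that misses one vertex to a circulant of degree $d-1$. For even $d$, take an induced path $uvw$ in a $d$-regular graph and replace its two edges by $uw$. Every component has at least $m$ vertices, so $B_k$ is connected. Its layers are $\{v\}$, the neighbours of $v$, and the rest. If $t=0$, then $d$ is even and $k\ge2$. In this case let $B_k=K_m-e$, whose layers are the ends of $e$ and the rest.

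Join the last layer of $B_l$ completely to the first layer of $B_{l+1}$, except that a perfect matching is used when $t=0$ and $l=k-1$. If $\eps=1$, attach a leaf to the first vertex of $B_1$ and regard it as a new first layer. The resulting graph $G_n$ is connected and nonregular, with order $n$ and maximum degree $d$. Without the leaf, its average degree is $d-c/(n-\eps)$. Hence
\begin{equation}\label{eq:crude}
 \mu<\frac{c}{n-\eps}<\frac cm,\qquad
 \nu<\frac{m^2}{(d-c)(n-\eps)}\le\frac5{2k}.
\end{equation}
We may therefore define $\theta\in(0,2)$ and $\omega$ by
\[
 \nu=4\sin^2(\theta/2)=2-2\cos\theta,\qquad \omega:=\theta/m.
\]

\subsection{Ordered cuts}
Label $V(G)$ by $1,\ldots,n$ so that the Perron vector satisfies $0<x_1\le\cdots\le x_n$, and put $x_v=0$ for $v\le0$. Let $G^+$ be obtained by adding a vertex $0$ and joining it to each $v$ by $d-d_G(v)$ parallel edges. For $U\subseteq V(G)$, write $x(U)=\sum_{v\in U}x_v$. Summing the eigenvalue equations over $U$ gives
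\begin{equation}\label{eq:flux}
 \mu\,x(U)=\sum_{uv\in E(G^+),\ v\in U,\ u\notin U}(x_v-x_u).
\end{equation}
For every integer $i\le n$, define the \emph{tail sum} $W_i:=\sum_{v>i}x_v$.

For $0\le i\le n$, the \emph{cut at $i$} consists of the edges $uv$ of $G^+$ with $u\le i<v$. Let $q_i$ be its size. Since $q_i\equiv d(n-i)\pmod2$ and $G^+$ is connected, $q_i\ge c$ for $i<n$. Call $i$ \emph{minimal} if $q_i=c$. For odd $d$, every minimal index is congruent to $\eps$ modulo $2$. At least $s(m-s)$ edges of $G^+$ leave any set of $s$ vertices of $G$, so
\begin{equation}\label{eq:spacing}
 q_i+q_j\ge(j-i)(m-j+i)\ge d\qquad(1\le j-i\le d).
\end{equation}
In particular, $i<n$ and $q_i<d$ imply $i\le n-m$.

\begin{lemma}\label{lem:cut}
Suppose that $0\le i<n$ and $q:=q_i<d$. Put $\alpha=(W_i-W_{i+m})/\sigma$ and $\alpha'=(W_{i-m}-W_i)/\sigma$. Then
\begin{enumerate}
\item[\rm(a)] $(d-q)\sum_{v>i}(\alpha-x_v)^+\le\mu W_i$ and $(d-q)\sum_{u\le i}(x_u-\alpha')^+\le\mu(W_i+qx_i)$;
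\item[\rm(b)] $q(d-q)(\alpha-\alpha')\le\sigma\mu W_i$;
\item[\rm(c)] $q(d-q)\alpha\le\lambda\mu W_0$ if $i=0$, and $q(d-q)\alpha\le\sigma\mu W_1$ if $i=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=d-q\ge1>\mu$ and $J=\mu W_i$. By~\eqref{eq:flux}, $J$ is the sum of the nonnegative numbers $x_v-x_u$ over the cut. Let $X\subseteq\{1,\ldots,i\}$ and $Y\subseteq\{i+1,\ldots,n\}$ consist of the vertices incident with the cut, and let $p_v$ count the cut edges at $v$. The sum of $x$ over the closed neighbourhood of $v$ in $G$ is $\sigma x_v$. Hence
\begin{equation}\label{eq:inner}
 x_v\ge\alpha\quad(v>i,\ v\notin Y),\qquad
 x_u\le\alpha'\quad(u\le i,\ u\notin X).
\end{equation}

Let $Z=\{v\in Y:x_v<\alpha\}$, $D=\sum_{v\in Z}(\alpha-x_v)$ and $l=|Y\setminus Z|$. As $p_v+|Y|-1\le q$, each $v\in Z$ has at least $r+l$ neighbours in $\{i+1,\ldots,n\}\setminus Z$. Thus~\eqref{eq:flux} gives
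\begin{equation}\label{eq:right}
 (r+l)D+\mu x(Z)\le J.
\end{equation}
Similarly, each $u\in X$ sends at least $r$ edges to $\{0,\ldots,i\}\setminus X$. For $y\ge\alpha'$ and $Z'=\{u\in X:x_u>y\}$, we obtain
\begin{equation}\label{eq:left}
 r\sum_{u\in Z'}(x_u-\alpha')\le J+\mu x(Z').
\end{equation}
Part (a) follows from~\eqref{eq:right} and from~\eqref{eq:left} with $y=\alpha'$.

Now put $a_v=r(\alpha-x_v)+\mu x_v$ and $b_u=r(x_u-\alpha')-\mu x_u$. Then $b_0\le0$, and~\eqref{eq:left} with $y=r\alpha'/(r-\mu)$ gives $\sum_{u\in X}b_u^+\le J$. Since $a_v\le\mu\alpha$ on $Y\setminus Z$,
\[
 \sum_{v\in Y}a_v^+\le rD+\mu x(Z)+l\mu\alpha.
\]
If $D\ge\mu\alpha$, this is at most $J$ by~\eqref{eq:right}. Otherwise it is at most $(r+q)\mu\alpha\le\mu\sigma\alpha\le J$. Let $P$ and $P'$ be the maxima of $p_v$ on $Y$ and $X$, with $P'=0$ if $X$ is empty. Summing over the cut gives
\[
 qr(\alpha-\alpha')-(r-\mu)J=\sum_{uv}(a_v+b_u)\le(P+P')J.
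\]
As $G$ is simple, $P+P'\le q+1$, which proves (b). The only property of $\alpha'$ that we used is~\eqref{eq:inner}, and for $i\le1$ this holds with $\alpha'$ replaced by $0$. For $i=0$ we also have $P+P'\le q$. This proves (c).
\end{proof}

\subsection{A maximum principle}
Let $j_1<\cdots<j_p$ be the minimal indices. The intervals $[0,j_1],[j_1,j_2],\ldots,[j_p,n]$ are the \emph{pieces} of $G$. The first is the \emph{initial} piece. It may have length zero, and it is $[0,n]$ if no index is minimal. We shall study individual pieces under either of the following hypotheses, where $d_0$ is a sufficiently large absolute constant:
\[
 \textup{(O)}\quad d\ge5\text{ is odd and }n\ge2d+3;
 \qquad\qquad
 \textup{(L)}\quad d\ge d_0.
\]
In both cases,~\eqref{eq:spacing} shows that every noninitial piece has length at least $m$. Under (O), we have $m\ge6$, $k\ge2$ and $\mu<1/(2m+1)\le1/13$.

The next lemma has two settings. In the \emph{global setting}, $K':=K$, and $[i,j]=[0,n]$ is treated as initial. In the \emph{local setting}, (O) or (L) holds, $K':=2c(d-2c)$, and $[i,j]$ is a piece of length at least $m$. Define $\nu'=\mu\sigma^2/K'=4\sin^2(\theta'/2)$ with $0<\theta'\le\theta$, and put $\omega'=\theta'/m$ and $K^*=K'm^2/\sigma^2$. By~\eqref{eq:crude}, $m^2/\sigma^2<m^2/(m^2-2c)$. Hence
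\begin{equation}\label{eq:Kstar}
 K^*<2d-3\ \text{ globally},\qquad
 K^*<2d-\tfrac72\ \text{ under (O)},\qquad
 K^*<4d\ \text{ under (L)}.
\end{equation}
In all cases $K^*\le(d-1)^2$. Since $\nu'/m^2=\mu/K^*$,
\begin{equation}\label{eq:sine}
 \frac{\sin d\omega'}{\sin\omega'}
 =\sum_{l=0}^{d-1}\cos\bigl((d-1-2l)\omega'\bigr)
 \le d-4\sin^2\frac{(d-1)\omega'}2
 \le d-\frac{(d-1)^2}{m^2}\nu'\le\lambda.
\end{equation}

\begin{lemma}\label{lem:max}
In either setting, let $\Psi_h=\sin(\phi+\omega'(j-h))$, where $\phi>0$ and $\phi+\omega'(j-i)<\pi/2$. Consider the maximum of $W_h/\Psi_h$ over $i\le h\le j$.
\begin{enumerate}
\item[\rm(a)] If $[i,j]$ is not initial, the maximum is attained at $i$ or $j$.
\item[\rm(b)] If $[i,j]$ is initial and $\Psi_m\le(1-\nu'\lambda/\sigma)\Psi_0$, it is attained at $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale $x$ so that the maximum is $1$, and let $h$ be the largest index attaining it. Suppose that $h<j$, and in (a) also that $h>i$.

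In (b), write $\Psi_l=\cos(\chi+\omega'l)$ with $0<\chi<\pi/2$. The quantity $1-\Psi_m/\Psi_0$ increases with $\chi$. At $\chi=(d-1)\omega'/2$ it equals $\nu'\sin d\omega'/(\sin d\omega'+\sin\omega')$, which is at most $\nu'\lambda/\sigma$ by~\eqref{eq:sine}. So $\chi\ge(d-1)\omega'/2$. It follows that $\Psi_{1-m}\ge\Psi_1$, and that $\Psi_l\ge\Psi_0$ for $1-d\le l\le0$. Put $I=[i,j]$ in (a) and $I=[1-d,j]$ in (b). Then $W\le\Psi$ on $I$, and $\Psi_l\ge\Psi_h$ for all $l\le h$ in $I$.

\emph{Case 1: $q_h(d-q_h)\ge K'$.}
Then $q_h<d$, and $q_h\le d-2c$ in the local setting. By~\eqref{eq:spacing}, $h+m\le j$, and in (a) also $h-m\ge i$. The choice of $h$ gives $W_{h+m}<\Psi_{h+m}$. If $h\ge2$, then $h-m\in I$, and Lemma~\ref{lem:cut}(b) yields the contradiction
\[
 (2-\nu')W_h\le W_{h-m}+W_{h+m}<\Psi_{h-m}+\Psi_{h+m}=(2-\nu')\Psi_h.
\]
If $h\le1$, we are in (b). Here $\Psi_0-\Psi_m\ge\nu'(\lambda/\sigma)\Psi_0$, and $\Psi_1-\Psi_{m+1}\ge\nu'\Psi_1$ because $\Psi_{1-m}\ge\Psi_1$. As $W_h-W_{h+m}>\Psi_h-\Psi_{h+m}$, this contradicts Lemma~\ref{lem:cut}(c).

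\emph{Case 2: $q_h(d-q_h)<K'$.}
In the global setting, $q_h\ge d$. In the local setting $h$ is not minimal, so $q_h\ge2c$, and hence $q_h\ge d-c$.

Regard the parallel edges from $0$ to a vertex as starting at distinct labels among $0,-1,\ldots,2-d$. Choose $q$ edges of the cut at $h$, and represent $uv$ by the cell $(a,b)=(h+1-u,v-h)$. Repeatedly move a cell to a vacant position $(a-1,b)$ or $(a,b-1)$ with positive coordinates. This ends in a Young diagram $\mathcal Y$ with $q$ cells, and~\eqref{eq:flux} gives
\begin{equation}\label{eq:young}
 \mu W_h\ge\sum_{(a,b)\in\mathcal Y}(x_{h+b}-x_{h+1-a}).
\end{equation}

We can ensure that $h-a,h+b\in I$ for all cells of $\mathcal Y$. In the global setting, take any $q=d$ edges. Under (L), take $q=d-6$ edges outside the minimal cuts bounding the piece. Under (O), take $q=d-1$ as follows. Suppose that the edge of a minimal cut bounding the piece also lies in the cut at $h$, and that these cuts are at distance at most $d$. At least $d$ edges leave the set of vertices between the two cuts, and all of them lie in the cut at $h$. At most one lies in the minimal cut at the other end of the piece, and we take $d-1$ of the others. If this situation does not occur, any $d-1$ edges will do, since the coordinates in $\mathcal Y$ are at most $d-1$.

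Summed along rows and columns, the right side of~\eqref{eq:young} becomes a sum of terms $W_h-W_l$ with $l\in I$. Replacing $W$ by $\Psi$ does not increase it. With $\gamma=4\sin^2(\omega'/2)\ge\nu'/m^2=\mu/K^*$, we get
\[
 \mu\Psi_h\ge\gamma\sum_{(a,b)\in\mathcal Y}\ \sum_{l=h+1-a}^{h+b-1}\Psi_l
 \ge\gamma\Psi_h\sum_{(a,b)\in\mathcal Y}\Bigl(a+\frac{b-1}2\Bigr).
\]
Here we used $\Psi_{h+s}\ge(1-s/b)\Psi_h$ for $0\le s\le b$, which follows from concavity. The last sum is therefore at most $K^*$. However, its terms are at least $2$, except for the values $1$ and $3/2$ at the cells $(1,1)$ and $(1,2)$. So it is at least $2q-3/2$. It is also at least $5q-O(1)$, since only finitely many cells give a term below $5$. In each setting this contradicts~\eqref{eq:Kstar}.
\end{proof}

\section{Phases and an upper bound on \texorpdfstring{$d-\rho(n,d)$}{d-rho(n,d)}}\label{sec:phase}
Define
\[
 \Phi(z):=\arctan\Bigl((1+2z)\tan\frac\theta2\Bigr)-\frac\theta2,\qquad
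 \Phi_\infty:=\frac{\pi-\theta}2,\qquad
 \beta:=\arctan\frac{\sin\theta}{\lambda+\cos\theta}.
\]
Inequality~\eqref{eq:sine} in the global setting says that $\beta\le\omega$. With $Q(z_1,z_2):=z_1z_2+(z_1+z_2)/2$, we have
\begin{equation}\label{eq:Phi}
 \frac{d\Phi}{dz}=\frac{\sin\theta}{1+\nu z(z+1)},\qquad
 \tan\bigl(\Phi(z_2)-\Phi(z_1)\bigr)=\frac{(z_2-z_1)\sin\theta}{1+\nu Q(z_1,z_2)}.
\end{equation}
The function $R(\psi):=\sin\psi/\sin(\psi+\theta)$ increases on $(-\theta,\pi-\theta)$, and $1/R(\psi)=\cos\theta+\sin\theta\cot\psi$ decreases on $(0,\pi)$. The addition formulas give
\begin{gather}
 R(\Phi(z))=\frac z{1+z},\qquad
 \frac1{R(\psi+\theta)}=2-\nu-R(\psi),\label{eq:R}\\
 R(\Phi_\infty-\theta)=1-\nu,\qquad
 R(\Phi_\infty+\beta-\theta)=1-\nu\lambda/\sigma.\label{eq:targets}
\end{gather}
In particular, if $z\ge0$ and $\Phi(z)+\theta<\Phi_\infty$, then $\nu(1+z)<1$ and
\begin{equation}\label{eq:shift}
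 \Phi(z)+\theta=\Phi\Bigl(\frac{1+z}{1-\nu(1+z)}\Bigr).
\end{equation}

For $-m<i\le n-m$, the \emph{phase at $i$} is
\[
 \vp_i:=\Phi\Bigl(\frac{W_{i+m}}{W_i-W_{i+m}}\Bigr)\in[0,\Phi_\infty).
\]
Thus $R(\vp_i)=W_{i+m}/W_i$ and $\vp_{n-m}=0$. At a minimal index $i$, parts (b) and (c) of Lemma~\ref{lem:cut} become
\begin{align}
 \vp_{i-m}&\le\vp_i+\theta&&(i\ge1),\label{eq:cross}\\
 \Phi_\infty+(1-i)\beta&\le\vp_i+\theta&&(i\in\{0,1\}).\label{eq:start}
\end{align}

We shall compare the phases with the function
\[
 H(lm+r):=l\theta+\Phi(r/m)\qquad(0\le r<m).
\]
Since $\theta z-\Phi(z)$ increases from $0$ on $[0,1]$, for $N=lm+r$ we have
\begin{gather}
 \omega N-\theta+\Phi(1)\le H(N)\le\omega N,\label{eq:H}\\
 H(N+s)\ge\omega N+\Phi(s/m)\qquad\text{if }m-r\le s<m.\label{eq:wrap}
\end{gather}
Apart from~\eqref{eq:crude}, the extremality of $G$ is used only in the next lemma.

\begin{lemma}\label{lem:upper}
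If $t\ge1$, then
\[
 H(n-\eps)\le k\theta+\Phi(t/\sigma)\le\Phi_\infty+(1-\eps)\beta.
\]
The second inequality is an equality if $d$ is odd, $t=1$ and $G_n$ is extremal. If $t=0$, then $H(n)\le\Phi_\infty+\beta+O(\theta^3/m)$.
\end{lemma}
\begin{proof}
Let $M$ be the quotient matrix of average row sums for the partition of $G_n$ into layers. Its spectral radius is at most $\lambda_1(G_n)\le\lambda$. Hence there is a positive vector $f$ such that $(\lambda I-M)f$ is nonnegative in the first coordinate and zero elsewhere: take the first column of $(\lambda I-M)^{-1}$, or the Perron vector of $M$ if the inverse does not exist. Regard $f$ as a function on $V(G_n)$. It satisfies~\eqref{eq:flux} for every union of layers that omits the first one. In particular, $f$ increases from layer to layer.

Let $\alpha_l$ be the value of $f$ on the second layer of $B_l$, and let $w_l$ be its sum over $B_l\cup\cdots\cup B_k$. For $l<k$, the equation at the second layer gives $w_l-w_{l+1}=\sigma\alpha_l$. Each vertex in the second layer of $B_k$ has exactly $t$ nonneighbours in $B_k$, none in the first layer. So $w_k\ge(\sigma+t)\alpha_k$. Define $\psi_l\in[0,\Phi_\infty)$ by $R(\psi_l)=1-\sigma\alpha_l/w_l$. Then $\psi_k\ge\Phi(t/\sigma)$.

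For $l<k$, let $u$ and $v$ be the values on the last layer of $B_l$ and the first layer of $B_{l+1}$, and put $J=\mu w_{l+1}$. Unless $t=0$ and $l=k-1$,
\[
 (d-c)(u-\alpha_l)=J/c+\mu u,\qquad v-u=J/c,\qquad
 (d-c)(\alpha_{l+1}-v)=J-\mu v.
\]
Together these give $K(\alpha_{l+1}-\alpha_l)=\sigma J$, so $\psi_l=\psi_{l+1}+\theta$ by~\eqref{eq:R}. In the exceptional case, the third equation is $(d-1)(\alpha_k-v)=J/2-\mu v$, and we obtain $K(\alpha_k-\alpha_{k-1})\ge(\sigma-2)J$. Here $\psi_k=0$, so $\sin(\theta-\psi_{k-1})\le(2\nu/\sigma)\sin\psi_{k-1}$. Hence $\psi_{k-1}\ge\theta-O(\theta^3/m)$.

Now let $v$ be the value on the first layer of $B_1$, so that $(d-c)(\alpha_1-v)=\mu(w_1-v)$. If $\eps=0$, then $\lambda v\ge(d-c)\alpha_1$, which gives $K\alpha_1\ge\lambda\mu w_1$. If $\eps=1$, the value $u$ at the leaf satisfies $\lambda u\ge v$ and $v-u=\mu w_1$, which gives $K\alpha_1\ge\sigma\mu w_1$. By~\eqref{eq:targets}, $\psi_1+\theta\le\Phi_\infty+(1-\eps)\beta$ in both cases. The inequalities follow.

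If $d$ is odd and $t=1$, the complement of $B_k$ has degrees $2,1,\ldots,1$, so it consists of a three-vertex path and a matching. The partition into layers is then equitable, and $w_k=(\sigma+1)\alpha_k$. If $G_n$ is extremal, $f$ is the Perron vector of $M$, and equality holds at every step.
\end{proof}

\section{Phase estimates on the pieces}\label{sec:pieces}
Throughout this section, (O) or (L) holds, and $K',\nu',\theta',\omega'$ refer to the local setting. Since $\nu'/\nu=K/K'$ and $\lambda/\sigma<d/m$,
\begin{equation}\label{eq:ratio}
 \nu'\le\tfrac23\nu,\qquad \nu'\lambda/\sigma\le\tfrac59\nu.
\end{equation}
We begin with some numerical consequences of Lemma~\ref{lem:upper}.

\begin{lemma}\label{lem:angles}
We have $\omega n<\pi/2$ and $R(\omega n-\theta)<1-5\nu/9$. If $k\ge2$, then $\nu<1/2$. Under \textup{(O)}, $\nu(1+t/m)<1/2$.
\end{lemma}
\begin{proof}
Assume (O) and put $y=1+t/m$. Since $k\ge2$ and $\lambda>4$, Lemma~\ref{lem:upper} and~\eqref{eq:targets} give $1-R(\Phi(t/m)+\theta)>4\nu/5$. If $\nu y\ge1/2$, then~\eqref{eq:R} shows that the left side is at most $1/(2y+1)\le2/(5y)\le4\nu/5$. Hence $\nu y<1/2$. Under (L) with $k\ge2$, Lemma~\ref{lem:upper} gives $\theta\le\pi/5+O(1/m)$, so $\nu<1/2$.

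Put $T=\tan(\theta/2)$. As $R(\omega n-\theta)=\cos\theta-\sin\theta\cot(\omega n)$, it remains to show that $\pi/2-\omega n>\arctan(T/9)$. If $k\ge2$ and $t\ge1$, then Lemma~\ref{lem:upper} and $\beta\le\omega$ give
\[
 \omega n\le\Phi_\infty+\omega(t+1)-\Phi(t/m)\le\Phi_\infty+\theta-\Phi(5/6).
\]
The final bound also holds when $t=0$, since then $d$ is large and $\omega n\le\Phi_\infty+O(\theta/m)$. Thus $\pi/2-\omega n\ge\Phi(5/6)-\theta/2$. The tangent of this last angle is $T(2-8T^2)/(3+13T^2)$, which exceeds $3T/17$ because $T^2<1/7$.

If $k=1$, then (L) holds, $n\le2m$, and $\nu\le m/n+O(1/m)$ by~\eqref{eq:crude}. Hence $\theta\le(\pi/3)\sqrt{m/n}+O(1/m)$. This gives $\omega n<1.49$ and $T/9<0.07$, which suffices.
\end{proof}

\subsection{Long pieces}
For a minimal index $i$, define its \emph{surplus} by
\[
 e_i:=\vp_i+\theta-H(n-i).
\]

\begin{lemma}\label{lem:long}
The initial piece has length less than $m$, and $\vp_i+\theta\le\omega(n-i)$ for every minimal index $i$. If a noninitial piece $[i,j]$ has length at least $2m$, then $e_i<0$.
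\end{lemma}
\begin{proof}
We treat the pieces from right to left. Let $[i,j]$ have length $m+s$ with $s\ge0$. Then $\vp_{j-m}\le\omega(n-j)$, trivially if $j=n$, and by induction and~\eqref{eq:cross} otherwise.

Let $\widetilde R$ be the function $R$ with $\theta'$ in place of $\theta$. Choose the least $\phi\ge0$ with $\widetilde R(\phi)=R(\omega(n-j))$, and define $\psi(u)$ by $R(\psi(u))=\widetilde R(\phi+\omega'u)$. As long as this common value has the form $z/(1+z)$ with $z\ge0$,~\eqref{eq:Phi} gives
\[
 0<\frac{d\psi}{du}=\omega'\,\frac{\sin\theta}{\sin\theta'}\cdot
 \frac{1+\nu'z(z+1)}{1+\nu z(z+1)}\le\omega.
\]
So $\psi(u)\le\omega(n-j+u)\le\omega n-\theta$ for $0\le u\le s$. By Lemma~\ref{lem:angles} and~\eqref{eq:ratio}, the common value stays below $1-\nu'\lambda/\sigma<\cos\theta'$. In particular, $\phi+\omega'(j-i)<\pi/2$.

The hypotheses of Lemma~\ref{lem:max} therefore hold if $\phi$ is increased slightly. Then $W_j/W_{j-m}<\Psi_j/\Psi_{j-m}$, so the maximum is not attained at $j$. Hence the piece is not initial, and $W_{i+m}/W_i\le\Psi_{i+m}/\Psi_i$. Letting the increase tend to zero gives $\vp_i\le\psi(s)$. This proves the first two assertions.

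Suppose now that $s\ge m$. As $i\ge\eps$, we have $k\ge2$ and $\nu<1/2$. We must show that $\psi(s)<H(n-j+s)$, and we use
\begin{equation}\label{eq:period}
 1/R(\psi(u+m))=2-\nu'-R(\psi(u)).
\end{equation}

First let $j<n$, and put $\chi=\omega(n-j+s)\in[2\theta,\pi/2)$. From $\psi(s-m)\le\chi-\theta$,~\eqref{eq:ratio} and~\eqref{eq:period}, we get $\cot\psi(s)\ge\cot\chi+\nu/(3\sin\theta)$. Put $\delta=\theta-\Phi(1)$. Using $\sin(\Phi(1)+\theta)=2\sin\Phi(1)$ and $\cos\theta>3/4$, we find
\[
 \cot(\chi-\delta)-\cot\chi
 \le\frac{\sin\delta}{\sin2\theta\,\sin(2\theta-\delta)}
 =\frac{\cot\Phi(1)-\cot\theta}{4\cos\theta}
 =\frac{\nu}{4\cos\theta\sin\theta}<\frac{\nu}{3\sin\theta}.
\]
Thus $\psi(s)<\chi-\delta\le H(n-j+s)$ by~\eqref{eq:H}.

Next let $j=n$, so that $\phi=0$. Write $s=lm+r$ with $0\le r<m$, and put $z=r/m$. The inequality $\tan z\theta'\le z\tan\theta'$ gives $\widetilde R(z\theta')\cos\theta'\le z/(1+z)$. Consequently,
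\[
 R(\psi(r))-\frac z{1+z}<1-\cos\theta'=\frac{\nu'}2\le\nu-\nu'.
\]
By~\eqref{eq:R} and~\eqref{eq:period}, $\psi(r+m)<\Phi(z)+\theta$. Since $d\psi/du\le\omega$, it follows that $\psi(s)<H(s)$.
\end{proof}

\subsection{Short pieces}
Part (b) of the next lemma will show that vertices beyond the first $m$ contribute more phase in the last piece than in an earlier one. Write $z^*:=z+2\nu(1+z)/(5m)$.

\begin{lemma}\label{lem:short}
Let $[i,j]$ be a noninitial piece of length $m+s$, where $0\le s<m$, and put $\tau=s/m$.
\begin{enumerate}
\item[\rm(a)] Suppose that $j=n$. Under \textup{(L)}, $\vp_i\le\Phi(\tau)+O(\theta^3/m)$. Under \textup{(O)}, $\vp_i\le\Phi(\tau^*)$ if $s\le m-3$.
\item[\rm(b)] Suppose that $j<n$ and $s\ge1$. Let $\xi\ge\theta$ and $0\le z_1<z_2\le1$ satisfy
\[
 \vp_{j-m}\le\xi+\Phi(z_1),\qquad z_2-z_1\ge\tau\bigl(1-\nu(1+z_1)/5\bigr).
\]
Then $\vp_i<\xi+\Phi(z_2)$.
\end{enumerate}
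\end{lemma}
\begin{proof}
Put $\alpha=(W_i-W_{i+m})/\sigma$ and $\alpha'=(W_{j-m}-W_j)/\sigma\ge\alpha$. Put also $\eta_1=W_j/(\sigma\alpha')$ and $\eta_2=W_{i+m}/(\sigma\alpha)$, so that $\vp_{j-m}=\Phi(\eta_1)$ and $\vp_i=\Phi(\eta_2)$. Let $S^-$ and $S^+$ be the sums of the first $s$ and the last $s$ of $x_{i+1},\ldots,x_j$, and let
\[
 D^-=\sum_{v>i}(\alpha-x_v)^+,\qquad D^+=\sum_{u\le j}(x_u-\alpha')^+.
\]
Then $S^-\ge s\alpha-D^-$, $S^+\le s\alpha'+D^+$ and $S^+-S^-=\sigma(\alpha'-\alpha)$. Hence $(\sigma-s)(\alpha'-\alpha)\le D^-+D^+$.

Since $S^-\le\tau\sigma\alpha'$, we have $W_i\le\sigma\alpha'(\eta_1+1+\tau)$. If $j<n$, put $b=1+c/(n-j)$ and note that $x_j\le W_j/(n-j)$. If $j=n$, then $D^+=\eta_1=0$, and we put $b=1$. Lemma~\ref{lem:cut}(a) gives
\[
 \frac{D^-}{\alpha'}\le\frac{c\nu}\sigma(\eta_1+1+\tau),\qquad
 \frac{D^+}{\alpha'}\le\frac{c\nu}\sigma\,b\eta_1.
\]
Substituting in the identity $\eta_2-\eta_1=S^+/(\sigma\alpha')+\eta_2(\alpha'-\alpha)/\alpha'$, we obtain
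\begin{equation}\label{eq:short}
 \eta_2-\eta_1\le\frac s\sigma+\frac{c\nu}{\sigma(\sigma-s)}
 \bigl(b\eta_1+(1+b)\eta_1\eta_2+(1+\tau)\eta_2\bigr).
\end{equation}
Note that $s/\sigma=\tau(1+\nu K/\sigma^3)$. Under (O), $K/\sigma^3\le m^{-2}$ and $m/\sigma\le78/77$.

(a) Under (L),~\eqref{eq:short} gives $\eta_2\le\tau+O(\nu/m)$, as required. Under (O) with $s\le m-3$, we have $1/(\sigma(\sigma-s))\le0.35/m$, $s/\sigma\le1-2.9/m$ and $\nu(1+\tau)<1$. So~\eqref{eq:short} first gives $\eta_2\le1-2/m$, and then
\[
 \eta_2-\tau\le\frac{\nu(1+\tau)}m\Bigl(\frac1{2m}+0.35\Bigl(1-\frac2m\Bigr)\Bigr)\le\tau^*-\tau.
\]

(b) As $n-j\ge m$, we have $\eta_1,\eta_2\ge1$. Thus $Q:=Q(\eta_1,\eta_2)$ satisfies $Q\ge2$ and $2Q\ge3\eta_2$, and~\eqref{eq:short} gives
\[
 \eta_2-\eta_1\le\tau(1+\kappa\nu Q),\qquad
 \kappa:=\frac K{2\sigma^3}+\frac{2cm(b+\tau/3)}{\sigma s(\sigma-s)}.
\]
Under (L), $\kappa=O(1/m)$. Under (O), $s$ is even and $n-j$ is odd. Hence $s(\sigma-s)\ge\frac{25}{13}(m-2)$, $b\le8/7$ and $(b+\tau/3)/(m-2)<0.35$, so that $\kappa<0.02+1.06\cdot0.35$. In both cases,
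\begin{equation}\label{eq:twofifths}
 \frac{\eta_2-\eta_1}{1+\frac25\nu Q(\eta_1,\eta_2)}\le\tau.
\end{equation}

Suppose that $\vp_i\ge\xi+\Phi(z_2)$. The left side of~\eqref{eq:twofifths} decreases in $\eta_1$ and increases in $\eta_2$. So~\eqref{eq:twofifths} remains true when $\eta_1,\eta_2$ are redefined by $\Phi(\eta_l)=\xi+\Phi(z_l)$. Put $y_l=1+z_l$, $a=Q(z_1,z_2)$ and $p=(z_2-z_1)/(\eta_2-\eta_1)$. By~\eqref{eq:Phi},
\[
 p=\frac{1+\nu a}{1+\nu Q(\eta_1,\eta_2)},
\]
which decreases as $\xi$ increases. Evaluating at $\xi=\theta$ by~\eqref{eq:shift} gives $p\le(1-\nu y_1)(1-\nu y_2)<1-\nu y_2$. Also $a=y_1y_2-(y_1+y_2)/2\le(3y_2-y_1)/2$. Hence~\eqref{eq:twofifths} implies
\[
 z_2-z_1\le\tau\Bigl(\frac25(1+\nu a)+\frac35p\Bigr)<\tau\Bigl(1-\frac{\nu y_1}5\Bigr),
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:surplus}
Let $i$ be a minimal index. Under \textup{(L)}, $e_i\le O(\theta^3/m)$. Under \textup{(O)}, the following hold.
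\begin{enumerate}
\item[\rm(a)] If $e_i\ge0$, then the last piece has length less than $2m$, and all other pieces to the right of $i$ have length $m$.
\item[\rm(b)] If $n-i=lm+r$ with $0\le r\le m-3$, then $\vp_i+\theta\le l\theta+\Phi((r/m)^*)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction from right to left. All assertions hold at $i$ if $e_i<0$. Let $[i,j]$ be the noninitial piece starting at $i$, of length $m+s$. By Lemma~\ref{lem:long}, we may assume $s<m$. If $j=n$, apply Lemma~\ref{lem:short}(a). If $j<n$ and $s=0$, then $e_i\le e_j$ by~\eqref{eq:cross}, and the assertions pass from $j$ to $i$.

Let $j<n$ and $1\le s<m$, and write $n-j=lm+r$ with $0\le r<m$. We apply Lemma~\ref{lem:short}(b), recalling that $\vp_{j-m}\le\vp_j+\theta$. If $r+s\ge m$, Lemma~\ref{lem:long} allows the choice $\xi=\omega(n-j)$, $z_1=0$, $z_2=s/m$, and~\eqref{eq:wrap} gives $e_i<0$. If $r+s<m$, take $z_2=(r+s)/m$. Under (L), the choice $\xi=l\theta+e_j^+$, $z_1=r/m$ gives $e_i<e_j^+$, so the implied constant does not grow. Under (O), $s\ge2$ and hence $r\le m-3$. By (b) at $j$, we may choose $\xi=l\theta$, $z_1=(r/m)^*$, which gives $e_i<0$.
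\end{proof}

\subsection{The initial piece}
\begin{lemma}\label{lem:initial}
Let $j$ be the first minimal index. Under \textup{(O)}, $j=\eps$. Under \textup{(L)}, if $j\ge1$, then $\Phi_\infty\le H(n-1)+O(\theta^3/m)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:long}, $j$ exists and $j<m$. For $j\le1$, the assertions follow from parity,~\eqref{eq:start} and Proposition~\ref{prop:surplus}. Suppose that $j\ge2$, and put $S=x_1+\cdots+x_j$. Integrating~\eqref{eq:Phi} from $W_j/S$ to infinity gives
\[
 \Phi_\infty-\vp_{j-m}\le\frac{\sin\theta}m\,\Gamma,
 \qquad \Gamma:=\frac{mS}{\nu W_j}.
\]
By Lemma~\ref{lem:cut}(a), $S\le jS/\sigma+\mu(W_j+cx_j)/(d-c)$. Therefore
\begin{equation}\label{eq:Gamma}
 \Gamma\le\frac{cm}{\sigma(\sigma-j)}\Bigl(1+\frac c{n-j}\Bigr).
\end{equation}

Under (L), this gives $\Gamma\le3/(m-j)\le(j-1)/6$. Since $1+2\nu<6$, we have $H(n-1)-H(n-j)\ge(j-1)\sin\theta/(6m)$. Now~\eqref{eq:cross} gives $\Phi_\infty\le H(n-1)+e_j$, as required.

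Assume (O). Then $s:=j-\eps$ is even and $2\le s\le m-2$. Write $n-j=lm+r$ with $0\le r<m$. We claim that
\[
 H(n-\eps)-\vp_{j-m}\ge\Phi(z_2)-\Phi(z_1)
\]
for an interval $[z_1,z_2]$ of length at least $(s-0.2)/m$ on which the mean of $\nu z(z+1)$ is at most $0.5-0.95/m$. If $r+s\ge m$, take $[0,s/m]$, and use Lemma~\ref{lem:long},~\eqref{eq:wrap} and $\nu<1/2$. Otherwise $r+s=t\le m-1$. Take $[(r+0.2)/m,t/m]$, and use Proposition~\ref{prop:surplus}(b) and $\nu(1+t/m)<1/2$.

The claim,~\eqref{eq:Phi}, Jensen's inequality and Lemma~\ref{lem:upper} yield
\begin{equation}\label{eq:initial}
 \frac{s-0.2}{1.5-0.95/m}\le(1-\eps)\Bigl(1+\frac{0.36}m\Bigr)+\Gamma,
\end{equation}
where we used $\beta\le\sin\theta/(\sigma-\nu/2)\le\sin\theta/(m-1/3)$. By~\eqref{eq:Gamma}, $\Gamma\le1.3/(m-j)$. If $s\ge4$, the left side of~\eqref{eq:initial} exceeds $2.5$ and the right side is at most $2.36$. If $s=2$, the left side is at least $1.2+0.76/m$, which excludes $j=3$.

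It remains to consider $j=2$. Vertices $1$ and $2$ then have degree at most $2$ in $G$, so~\eqref{eq:flux} gives $\mu(W_2+S)\ge(d-2)S$. Since $\sigma^2(\sigma-3)\ge m^3-3m^2-1.5m\ge m(m-2)^2$, we obtain
\[
 \Gamma\le\frac{m(m-2)}{\sigma^2(\sigma-3)}\le\frac1{m-2}\le\frac{1.5}m.
\]
Now~\eqref{eq:initial} gives $0.2\le1.1/m$, which is false for $m\ge6$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We have $d\Phi/dz=\theta+O(\theta^3)$ on $[-1/4,1]$ and $\beta=\omega+O(\theta^3/m)$. Since $\zeta=(t+\eps-1)/m$, the quantity $E:=k\theta+\Phi(\zeta)$ satisfies
\begin{equation}\label{eq:E}
 E=H(n-\eps)-(1-\eps)\beta+O(\theta^3/m),\qquad
 E=\omega(n-1)+O(\theta^3).
\end{equation}
We claim that $E=\Phi_\infty+O(\theta^3/m)$. The upper bound follows from Lemma~\ref{lem:upper}.

For the lower bound, first let $d<d_0$. If $\omega n<\Phi_\infty+\beta$, then $\omega n<\pi/2$, and~\eqref{eq:targets} shows that Lemma~\ref{lem:max}(b) applies in the global setting for small $\phi>0$. This is impossible because $W_n=0$. Hence $\omega n\ge\Phi_\infty+\beta$, and~\eqref{eq:E} gives $E\ge\Phi_\infty-O(\theta^3)$. This suffices, as $m\le d_0$.

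Now let $d\ge d_0$, and let $j$ be the first minimal index. If $j=0$, then $\eps=0$, and~\eqref{eq:start} and Proposition~\ref{prop:surplus} give $\Phi_\infty+\beta\le H(n)+O(\theta^3/m)$, as required. If $j\ge1$, we use Lemma~\ref{lem:initial}. Here $H(n-1)=E$ unless $\zeta=-1/m$, in which case $H(n-1)\le k\theta-\omega=E+O(\theta^3/m)$. This proves the claim.

Put $g(u)=ku+\arctan((1+2\zeta)\tan(u/2))$. The claim says that $g(\theta)=\pi/2+O(\theta^3/m)$, whereas~\eqref{eq:vartheta} says that $g(\vartheta)=\pi/2$. Since $g(0)=0$ and $g'\ge k$ on $(0,\pi)$, we obtain $\theta=O(1/k)$ and then $\theta-\vartheta=O(1/(mk^4))$. Moreover, $\pi/(2k+3)\le\vartheta<\pi/(2k)$. Therefore
\[
 \nu=4\sin^2(\vartheta/2)\bigl(1+O(1/(mk^3))\bigr).
\]
The theorem follows because $n\le2km$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:expansion}}]
Put $\omega_0=\pi/(2\ell)$. The equation $g(\vartheta)=\pi/2$ gives $\vartheta\ell/m=\pi/2+O(\vartheta^3)$, so $\vartheta=m\omega_0(1+O(d^3/n^3))$. By Theorem~\ref{thm:main},
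\[
 \mu(1-\mu/m)^2=K\omega_0^2\bigl(1-m^2\omega_0^2/12+O(d^3/n^3)\bigr).
\]
In particular, $\mu=K\omega_0^2(1+O(d^2/n^2))$, and so $(1-\mu/m)^{-2}=1+2K\omega_0^2/m+O(d^2/n^4)$. Multiplying the two expansions gives the result.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:structure}}]
Hypothesis (O) holds, so the first minimal index is $\eps$ by Lemma~\ref{lem:initial}. By~\eqref{eq:start} and Lemma~\ref{lem:upper},
\[
 \vp_\eps+\theta\ge\Phi_\infty+(1-\eps)\beta\ge H(n-\eps).
\]
Thus $e_\eps\ge0$. By Proposition~\ref{prop:surplus}(a), the minimal indices are $\eps,\eps+m,\ldots,\eps+(k-1)m$.

Let $U$ be the set of $m$ vertices between two consecutive minimal cuts. The number of edges of $G^+$ leaving $U$ is positive, even and at most two. So the edges of the two cuts are distinct and both meet $U$. Counting degrees shows that $G[U]=K_m-e$, and that these two edges are attached to the two ends of $e$. Exactly one edge leaves the set of the last $m+t$ vertices. If $\eps=0$, the edge of the first cut is the only edge at vertex $0$. If $\eps=1$, connectivity shows that it is the only edge of $G$ at vertex $1$. This is the stated structure.
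\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:exact}}]
Here $t=1$, so $B_k$ is determined by its degrees, and Theorem~\ref{thm:structure} gives $G\cong G_n$. Equation~\eqref{eq:exact} is the equality case of Lemma~\ref{lem:upper}. It can be rewritten as
\[
 \omega\ell=\frac\pi2+\bigl(\beta-\Phi(1/\sigma)\bigr)+\eps(\omega-\beta).
\]
We have $\tan\beta=\sin\theta/(\sigma-\nu/2)$ and $\tan\Phi(1/\sigma)=\sin\theta/(\sigma+\nu/2)$. For fixed $d$, expanding with $\mu=(d-1)\omega^2+O_d(\omega^4)$ gives
\[
 \omega\ell=\frac\pi2+\left(m+\eps(d-1)\Bigl(\frac d6-\frac1m\Bigr)\right)\omega^3+O_d(\omega^5).
\]
Thus $\omega=\pi/(2\ell)+C_\eps\ell^{-4}+O_d(\ell^{-6})$, where $C_0\ne C_1$. The equation $\mu(m-\mu)^2=4K\sin^2(m\omega/2)$ expresses $\mu$ as a power series in $\omega^2$ with leading term $K\omega^2$. Hence the coefficient of $\ell^{-5}$ in $\mu$ is $K\pi C_\eps$, which depends on $\eps$.
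\end{proof}

\end{document}
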